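# Minmax Regret $k$-Sink on Dynamic Path and Tree Networks with General Edge Capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minmax regret $k$-sink problem on dynamic networks with general edge capacities, where the number of evacuees at each vertex is known only to lie in an interval. For a path with $n$ vertices, we give an algorithm that runs in $O((k+\log n)\,n^4\min\{n,k\log^2 n\})$ time. To our knowledge, no polynomial time algorithm was known for any $k\ge2$. For $k=1$ we give an $O(n^2\log^2 n)$ time algorithm, which improves the $O(n^4\log n)$ bound of Golin and Sandeep [10]. On trees, where the uniform capacity case is solvable in polynomial time, we prove that the problem is NP-hard, even for one sink on a star.

**Keywords:** facility location, $k$-sink, minmax regret, dynamic network, NP-hardness

## 1 Introduction

Dynamic networks were introduced by Ford and Fulkerson [8] and have become a standard model of evacuation. Evacuees start at the vertices. Each edge has a transit time and a capacity, which limits the rate at which it can be entered. The $k$-sink problem asks for $k$ exits that minimize the time needed to evacuate everyone. Bhattacharya et al. [4] solved it on paths with general edge capacities in $O(\min\{n\log n+k^2\log^4n,\ n\log^3n\})$ time, and Chen and Golin [6] solved it on trees in polynomial time.

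Exits must be built before it is known where the evacuees will be. In the *minmax regret* problem, each vertex has an interval of possible weights. We seek the plan whose evacuation time exceeds the optimum in hindsight by as little as possible in the worst case.

This problem is well understood for uniform capacities. Cheng et al. [7] solved the 1-sink problem on paths in $O(n\log^2n)$ time. Bhattacharya and Kameda [5] reduced this to $O(n)$, and obtained $O(n\log n)$ on trees. For arbitrary $k$, Arumugam et al. [2] gave an $O(n^3\log n)$ time algorithm on paths, and Golin and Sandeep [9] gave a polynomial time algorithm on trees. For general capacities, the only result we know is the $O(n^4\log n)$ time algorithm of Golin and Sandeep [10] for one sink on a path. It leaves open the complexity of several sinks on a path, and of a single sink on a tree.

In this paper we answer both questions. The problem is solvable in polynomial time on paths for all $k$, and it is NP-hard on stars for $k=1$. We also speed up the 1-sink algorithm on paths by a factor of $n^2/\log n$.

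Our algorithms carry the main idea of [4] over to uncertain weights. That idea is to use the monotonicity of bottleneck capacities to store critical vertices in envelope tables, and to run feasibility tests on these tables. Splitting the regret of a plan among its subpaths follows [2]. That a worst case for one sink has the two-sided shape used in Sec. 5.1 was shown in [10]. The main new step is that $O(n^2)$ pairs of a sink and a completion time suffice to describe the optimum in hindsight.

Sec. 2 defines the model, and Sec. 3 outlines the method. Sec. 4 constructs the tables and the $O(n^2)$ candidates. Sec. 5 solves the two tasks on which the algorithms rest, and Sec. 6 derives the algorithms. Sec. 7 treats trees, and Sec. 8 lists the remaining questions.

## 2 Preliminaries

Let $P$ be a path whose vertices $v_1,\dots,v_n$ lie at coordinates $p_1<\dots<p_n$, measured in transit time. Edge $(v_i,v_{i+1})$ has capacity $c_i>0$. We are given bounds $0\le a_i\le b_i$, and we put $\delta_i=b_i-a_i$. A *scenario* is a real vector $w$ with $a\le w\le b$. For any vector we write $w[i,j]=w_i+\dots+w_j$, which is $0$ if $i>j$. We also write $x^+=\max\{x,0\}$. Evacuees move as a continuous flow, sinks have unlimited capacity, and arithmetic operations take unit time.

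A *site* $\sigma$ is a vertex or an edge. It has a range of coordinates $I_\sigma$, a last vertex index $\lambda_\sigma$ on its left, and a first vertex index $\rho_\sigma$ on its right:

- for the vertex $v_j$, $I_\sigma=\{p_j\}$, $\lambda_\sigma=j-1$ and $\rho_\sigma=j+1$;
- for the edge $(v_j,v_{j+1})$, $I_\sigma=[p_j,p_{j+1}]$, $\lambda_\sigma=j$ and $\rho_\sigma=j+1$.

A *sink* is a pair $s=(\sigma,y)$ with $y\in I_\sigma$. Sites and sinks are ordered from left to right. A sink at an end of an edge site is a limiting position on that edge. It is never better than the vertex at that end, so allowing it changes no optimum. The bottleneck capacity between $v_h$ and $\sigma$ is
$$c_\sigma(h)=\min\{c_h,\dots,c_{\lambda_\sigma}\}\ \text{ for } h\le\lambda_\sigma,\qquad c_\sigma(h)=\min\{c_{\rho_\sigma-1},\dots,c_{h-1}\}\ \text{ for } h\ge\rho_\sigma .$$

Let $P[l,r]$ be the subpath from $v_l$ to $v_r$. If it contains the site of $s$, let $\Theta(l,r,s;w)$ be the time needed to evacuate it to $s$ under $w$.

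**Lemma 1** ([1, 10]). *$\Theta(l,r,s;w)$ is the maximum of $0$ and the following L-terms and R-terms:*
$$y-p_h+\frac{w[l,h]}{c_\sigma(h)}\qquad(l\le h\le\lambda_\sigma,\ w[l,h]>0),\tag{1}$$
$$p_h-y+\frac{w[h,r]}{c_\sigma(h)}\qquad(\rho_\sigma\le h\le r,\ w[h,r]>0).\tag{2}$$

We say that a term is *present* under $w$ if its weight is positive. Note that $\Theta$ is nondecreasing in $w$.

A *plan* $X$ divides the vertices into at most $k\le n$ subpaths, called *parts*, and places a sink in each. Its time $\Theta(X;w)$ is the largest evacuation time of a part. Let $\mathrm{OPT}(w)=\min_X\Theta(X;w)$. The problem is to find a plan that minimizes
$$\mathrm{Reg}(X)=\sup_w\{\Theta(X;w)-\mathrm{OPT}(w)\}.$$
This is a supremum because terms disappear at weight zero.

## 3 Overall strategy

In [4], the rest of the path affects a subpath only through a weight $W$ and a bottleneck capacity $C$. Each node of a balanced tree, the *critical cluster tree*, stores a *weight table*, which is an upper envelope of lines in $W$. It also stores a *capacity table*, which is an upper envelope of lines in $1/C$.

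A similar separation holds for regret. A term in (1) or (2) depends on the scenario only through the total weight of one subpath, which we call its *window*. For a window $P[i,j]$, define
$$G_{ij}(C)=\sup\Big\{\frac{w[i,j]}{C}-\mathrm{OPT}(w)\ :\ w[i,j]>0\Big\},$$
where $\sup\emptyset=-\infty$. This is again an upper envelope of lines in $1/C$. Its values at the $n-1$ edge capacities form the *capacity table of the window*.

For a part with sink $s=(\sigma,y)$, let
$$\mathrm{reg}(l,r,s)=\max\big\{0,\ \sup_w\,(\Theta(l,r,s;w)-\mathrm{OPT}(w))\big\},$$
and let $\mathrm{reg}(l,r)=\min_s\mathrm{reg}(l,r,s)$. Here $\mathrm{OPT}$ still refers to $k$ sinks on the whole path.

**Lemma 2.**

*(a) $\mathrm{Reg}(X)$ is the maximum of $\mathrm{reg}(l,r,s)$ over the parts of $X$.*

*(b) $\mathrm{reg}(l,r)$ and a sink attaining it can be computed in $O((r-l+1)^2)$ time from at most $2(r-l+1)$ capacity tables.*

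*(c) If $l\le l'\le r'\le r$, then $\mathrm{reg}(l',r')\le\mathrm{reg}(l,r)$.*

*Proof.* For (a), exchange the supremum with the maximum over the parts, and use $\mathrm{Reg}(X)\ge0$. The same exchange in Lemma 1 gives
$$\mathrm{reg}(l,r,s)=\max\Big\{0,\ \max_{l\le h\le\lambda_\sigma}\big(y-p_h+G_{lh}(c_\sigma(h))\big),\ \max_{\rho_\sigma\le h\le r}\big(p_h-y+G_{hr}(c_\sigma(h))\big)\Big\}.$$
On each site this has the form $\max\{0,y+A,B-y\}$, where $A$ and $B$ are found by one scan. This proves (b). For (c), keep the sink if its site lies in $P[l',r']$, and otherwise move it to the nearer end vertex of $P[l',r']$. The evacuation time does not increase in any scenario. ∎

The difficulty lies in $\mathrm{OPT}(w)$. Instead of enumerating scenarios, we fix a time $T$ and the sinks chosen in hindsight, and ask how much weight they can serve. This leads to two tasks.

- **Task 1** is to evaluate the regret on a given site when $k=1$. We reduce it to $O(n^2)$ queries on weight tables.
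- **Task 2** is to construct the capacity table of a given window for arbitrary $k$. We reduce it to $O(n^2)$ values of $T$.

## 4 Data structures for uncertain weights

### 4.1 Overflow tables

Consider a sink $(\sigma,y)$ and a time $T\ge0$, and put $u=T-y$. Define
$$q_\sigma(h,u)=c_\sigma(h)\,(u+p_h)^+\quad(1\le h\le\lambda_\sigma),\qquad q_\sigma(0,u)=0 .$$
The L-term (1) is absent or at most $T$ if and only if $w[l,h]\le q_\sigma(h,u)$. The *left overflow* of $w$ at $\sigma$ is
$$L^w_\sigma(u)=\max_{0\le h\le\lambda_\sigma}\{w[1,h]-q_\sigma(h,u)\}.\tag{3}$$
The smallest maximizer is the *critical index* $\kappa^w_\sigma(u)$. The function $L^w_\sigma$ is continuous, nonincreasing, and zero for large $u$.

Symmetrically, with $\bar u=T+y$, the *right overflow* is
$$R^w_\sigma(\bar u)=\max\Big\{0,\ \max_{h\ge\rho_\sigma}\{w[h,n]-c_\sigma(h)(\bar u-p_h)^+\}\Big\}.$$
Every statement about the left side has a mirror image for the right side.

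**Lemma 3.** *Fix a scenario $w$.*

*(a) $\kappa^w_\sigma(u)$ is nonincreasing in $u$.*

*(b) For fixed $u$, both $L^w_\sigma(u)$ and $\kappa^w_\sigma(u)$ are nondecreasing in $\sigma$.*

*(c) $L^w_\sigma$ has $O(n)$ linear pieces. A sorted table of the pieces and their critical indices can be built in $O(n)$ time.*

*Proof.* Both $c_\sigma(h)$ and $p_h$ are nondecreasing in $h\le\lambda_\sigma$. Hence, for $h<h'$, the difference $q_\sigma(h',u)-q_\sigma(h,u)$ is nondecreasing in $u$. Once $h$ is at least as good as $h'$ in (3), it therefore remains so as $u$ grows. This proves (a).

Let $\sigma'$ lie to the right of $\sigma$. There is a single $C\in(0,\infty]$ such that
$$c_{\sigma'}(h)=\min\{c_\sigma(h),C\}\quad\text{for all }h\le\lambda_\sigma.\tag{4}$$
Passing to $\sigma'$ adds $(c_\sigma(h)-C)^+(u+p_h)^+$ to entry $h\ge1$ of (3). This amount is nonnegative and nondecreasing in $h$. All new entries have larger indices. This proves (b).

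For (c), insert the entries of (3) in increasing order of $h$. Each has two linear pieces. By the first paragraph, a new entry exceeds the current envelope exactly on an initial interval of $u$, which may be empty. As in the Graham scan [11], we keep the envelope on a stack, pop the covered pieces, and push at most two new ones. ∎

We call a part $P[l,r]$ with sink $(\sigma,y)$ *admissible* at time $T\ge0$ if
$$L^a_\sigma(T-y)\le a[1,l-1]\quad\text{and}\quad R^a_\sigma(T+y)\le a[r+1,n].\tag{5}$$
Given a scenario $\hat w$, the *left loss* and the *right loss* of the part are
$$\alpha=\big(L^{\hat w}_\sigma(T-y)-\hat w[1,l-1]\big)^+,\qquad \beta=\big(R^{\hat w}_\sigma(T+y)-\hat w[r+1,n]\big)^+.\tag{6}$$

**Lemma 4.** *There is a scenario $w\le\hat w$ with $\Theta(l,r,s;w)\le T$ if and only if the part is admissible. In that case the minimum of $\hat w[l,r]-w[l,r]$ over these scenarios is $\alpha+\beta$. It is attained by the* trimmed *weights*
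$$w[l,h]=\max\{a[l,h],\hat w[l,h]-\alpha\}\quad(l\le h\le\lambda_\sigma),$$
$$w[h,r]=\max\{a[h,r],\hat w[h,r]-\beta\}\quad(\rho_\sigma\le h\le r),$$
*where $\sigma$ keeps its weight in $\hat w$ if it is a vertex.*

*Proof.* The entries of (3) with $h<l$ are at most $w[1,l-1]$. Thus, for every scenario $w$,
$$\big(L^w_\sigma(u)-w[1,l-1]\big)^+=\max\Big\{0,\ \max_{l\le h\le\lambda_\sigma}\{w[l,h]-q_\sigma(h,u)\}\Big\}.$$
So (5) says that $\Theta(l,r,s;a)\le T$, which proves the first claim.

The identity also shows that $\alpha$ is the largest violation by $\hat w$ of a constraint $w[l,h]\le q_\sigma(h,u)$. At least $\alpha$ must therefore be removed to the left of the sink. Since $a$ violates no constraint, $\alpha\le\hat w[l,\lambda_\sigma]-a[l,\lambda_\sigma]$. We can thus lower $v_l,v_{l+1},\dots$ to their lower bounds, in this order, until exactly $\alpha$ has been removed. This gives the stated prefix sums, and they satisfy all the constraints. The right side is symmetric. ∎

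### 4.2 Cells and corners

Fix a scenario $\hat w$. The *left thresholds* of a site $\sigma$ are the following numbers, for $0\le h\le n$:

1. $-p_h$, for $h\ge1$;
2. $\inf\{u:\kappa^{\hat w}_\sigma(u)\le h\}$;
3. $\inf\{u:L^a_\sigma(u)\le a[1,h]\}$;
4. $\inf\{u:L^{\hat w}_\sigma(u)\le\hat w[1,h]\}$;
5. $\inf\{u:L^{\hat w}_\sigma(u)\le\delta[1,h]\}$.

The type and the index $h$ form the *label* of a threshold. Right thresholds are defined symmetrically. By Lemma 3(b), the left threshold with a given label is nondecreasing in $\sigma$. Likewise, the right threshold with a given label is nonincreasing in $\sigma$.

For each site, take the region $\{(y,T):y\in I_\sigma,\ T\ge0\}$. Cut it by the line $T-y=u$ for each finite left threshold $u$, and by the line $T+y=\bar u$ for each finite right threshold $\bar u$. The closed faces of this subdivision, of any dimension, are the *cells* of $\sigma$. Its vertices are the *corners*, and $T$ is the *height* of a point.

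Let $Y(T)$ be the set of sinks $(\sigma,y)$ such that $y$ is an end of $I_\sigma$ or $(y,T)$ lies on one of the lines of $\sigma$.

**Lemma 5.**

*(a) Fix a part containing $\sigma$. Its losses are affine on each cell of $\sigma$. If it is admissible at a point, then it is admissible on the smallest cell containing that point.*

*(b) All sites together have $O(n^2)$ corners. The overflow tables, thresholds and corners can be computed in $O(n^2\log n)$ time.*

*(c) $Y(T)$ has $O(n)$ elements. After the preprocessing in (b), it can be listed in order in $O(n\log n)$ time for any $T$.*

*Proof.* The thresholds of types 1 and 2 make the overflows of $\hat w$ affine on each cell. Those of type 4 do the same for the positive parts in (6). Each condition in (5) holds either everywhere or on one closed side of a line of type 3. This proves (a).

Each site has $O(n)$ corners on the boundary of its region. Any other corner belongs to an edge site, and has $y=(\bar u-u)/2$ in the interior of that edge for a left threshold $u$ and a right threshold $\bar u$. Fix the two labels. As $\sigma$ moves to the right, $(\bar u-u)/2$ does not increase, while the interiors of the edges move strictly to the right. Each of the $O(n^2)$ pairs of labels therefore gives such a corner at no more than one site.

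By Lemma 3(c), the thresholds of one site can be found and sorted in $O(n\log n)$ time. For each left threshold, the right thresholds that give an interior corner are consecutive, and binary search finds them. This proves (b).

For a fixed left label, $T-u$ does not increase with $\sigma$. Hence it lies in the interior of $I_\sigma$ for at most one edge site, which binary search finds. The right labels are symmetric, and (c) follows. ∎

## 5 The two tasks

### 5.1 Regret of a single sink

In this subsection $k=1$ and $\hat w=b$. We write $\Theta(s;w)$ for $\Theta(1,n,s;w)$. For an admissible point $z=(\sigma,y,T)$, let $w^z$ be the trimmed scenario of Lemma 4. Its losses are $\alpha=L^b_\sigma(T-y)$ and $\beta=R^b_\sigma(T+y)$. For every $h$,
$$w^z[1,h]=b[1,h]-\min\{\alpha,\delta[1,h]\}-(\beta-\delta[h+1,n])^+.\tag{7}$$
Because of the thresholds of type 5, $w^z$ is affine on each admissible cell. Within a site, each of its coordinates is nondecreasing in $T-y$ and in $T+y$.

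**Lemma 6.** *Suppose that $\Theta((\sigma,y);w)\le T$, and let $z=(\sigma,y,T)$. Then $\Theta(s;w)\le\max\{T,\Theta(s;w^z)\}$ for every sink $s$.*

*Proof.* By symmetry, it suffices to bound an L-term of $s=(\sigma',x)$ that is present under $w$. Let $h$ be its index. If $s$ precedes $(\sigma,y)$, the term is at most $T$. Assume otherwise, and put $u=T-y$ and $\kappa=\kappa^b_\sigma(u)$. Then $b[1,\kappa]-\alpha=q_\sigma(\kappa,u)$.

*Case 1: $h\ge\kappa$.* We show that $w[1,h]\le w^z[1,h]$. For $\kappa\le h\le\lambda_\sigma$,
$$w[1,h]\le q_\sigma(\kappa,u)+b[\kappa+1,h]=b[1,h]-\alpha\le w^z[1,h].$$
If $\sigma$ is a vertex, it has its upper weight in $w^z$. For $h\ge\rho_\sigma$, we use $w[\rho_\sigma,n]\le b[\rho_\sigma,n]-\beta$ to obtain
$$w[\rho_\sigma,h]\le\min\{b[\rho_\sigma,h],\ b[\rho_\sigma,n]-\beta-a[h+1,n]\}=w^z[\rho_\sigma,h].$$
Adding these bounds proves the claim for $h>\lambda_\sigma$.

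*Case 2: $h<\kappa$.* We have
$$0<w[1,h]\le q_\sigma(h,u)\le q_\sigma(\kappa,u)\le w^z[1,\kappa].$$
In particular, $u+p_i>0$ for $h\le i\le\kappa$. For these $i$, equation (4) gives
$$x-p_i+\frac{q_\sigma(i,u)}{c_{\sigma'}(i)}=x+u+q_\sigma(i,u)\Big(\frac1C-\frac1{c_\sigma(i)}\Big)^+ .$$
The right side is nondecreasing in $i$. Hence term $h$ under $w$ is at most term $\kappa$ under $w^z$, and the latter is present. ∎

Let $z=(\sigma,y,T_z)$ be an admissible corner. For all small $\varepsilon>0$, the points $z_\varepsilon=(\sigma,y,T_z+\varepsilon)$ lie in the relative interior of one admissible cell. The weights are nonnegative and affine there, so the same terms are present under all the scenarios $w^{z_\varepsilon}$. We call these terms *live* at $z$. Let $\Theta_z(s)$ be the largest live term of $s$, evaluated with the weights $w^z$. If all $a_i$ are positive, every term is live.

**Lemma 7.** *For every sink $s$,*
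$$\mathrm{Reg}(s)=\max\Big\{0,\ \max_z\,(\Theta_z(s)-T_z)\Big\},$$
*where $z$ ranges over the admissible corners.*

*Proof.* We have $\mathrm{OPT}(w^{z_\varepsilon})\le T_z+\varepsilon$. Letting $\varepsilon\to0$ shows that $\mathrm{Reg}(s)$ is at least the right side.

Conversely, let $w$ be a scenario in which $s$ has positive regret. Let $z'$ consist of an optimal sink for $w$ and the time $\mathrm{OPT}(w)$. By Lemma 6, some term of $s$ that is present under $w^{z'}$ is at least $\Theta(s;w)$.

On the smallest cell containing $z'$, this term minus $T$ is affine and bounded above. The cell contains no full line, so the maximum is attained at a corner $z$, which is admissible by Lemma 5(a).

It remains to check that the term is live at $z$. Its weight is positive at every point $z''\ne z$ of the segment from $z'$ to $z$, and at $z$ itself if $z'=z$. For a given $\varepsilon$ and for $z''$ close enough to $z$, monotonicity gives $w^{z''}\le w^{z_\varepsilon}$. So the term is present under $w^{z_\varepsilon}$. ∎

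By Lemma 7, the regret on a site has the form
$$\mathrm{Reg}((\sigma,y))=\max\{0,\ y+A_\sigma,\ B_\sigma-y\},\tag{8}$$
where $A_\sigma$ comes from the L-terms and $B_\sigma$ from the R-terms. Either may be $-\infty$.

**Lemma 8.** *After $O(n^2\log n)$ preprocessing time, $A_\sigma$ and $B_\sigma$ can be computed in $O(n^2\log n)$ time for any site $\sigma$.*

*Proof.* We describe $A_\sigma$. The live L-terms of a corner $z$ are those with $h\ge h_z$, for some index $h_z$. By (7), these indices split into at most three intervals, on which $w^z[1,h]$ equals, respectively,
$$a[1,h],\qquad b[1,h]-\alpha,\qquad a[1,h]+(\delta[1,n]-\alpha-\beta).$$
A suitable $\varepsilon$, the index $h_z$ and the intervals are found by binary search in $O(\log n)$ time per corner. Thus $A_\sigma$ is determined by $O(n^2)$ queries of the form
$$\max_{h\in J,\ h\le\lambda_\sigma}\Big\{-p_h+\frac{w[1,h]+W}{c_\sigma(h)}\Big\},\qquad w\in\{a,b\}.$$
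The interval $J$ and the number $W$ do not depend on $\sigma$. We sort the queries by $W$ during preprocessing.

Given $\sigma$, build a balanced tree on the indices $1,\dots,\lambda_\sigma$. At each node, store the weight tables for $a$ and $b$, that is, the upper envelopes of the above lines in $W$ over the indices below the node. The slopes $1/c_\sigma(h)$ are already sorted, so all tables are built in $O(n\log n)$ time, as in [4].

Each query visits $O(\log n)$ nodes. Since the queries arrive in increasing order of $W$, each table is read with a pointer that only moves forward. The total time is $O(n^2\log n)$. ∎

### 5.2 Capacity table of a window

Now let $k$ be arbitrary, and fix a window $P[i,j]$. We assume $b[i,j]>0$, since otherwise $G_{ij}=-\infty$. Let $\hat w$ agree with $b$ on the window and with $a$ elsewhere, and construct the cells for $\hat w$. Define
$$M(T)=\max\{w[i,j]:\mathrm{OPT}(w)\le T\},$$
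with $M(T)=-\infty$ if there is no such scenario. This function is nondecreasing.

Lowering the weights outside the window does no harm, so we may assume $w\le\hat w$. By Lemma 4, $M(T)$ is then $b[i,j]$ minus the least total loss of a plan whose parts are all admissible at time $T$.

**Lemma 9.** *After the preprocessing of Lemma 5, $M(T)$ can be computed in $O(n(k+\log n))$ time for any $T\ge0$.*

*Proof.* Fix a part and the site of its sink. The admissible values of $y$ form a closed interval with ends in $Y(T)$, and the loss is affine between consecutive points of $Y(T)$. It therefore suffices to use sinks in $Y(T)$. For each $s=(\sigma,y)\in Y(T)$, we look up the four overflows in (5) and (6), and denote them by $L^a_s,R^a_s,L^{\hat w}_s,R^{\hat w}_s$.

Let $D_m(r)$ be the least loss with which $P[1,r]$ can be covered by at most $m$ admissible parts. We have $D_m(0)=0$, and $D_0(r)=\infty$ for $r>0$. For $m,r\ge1$,
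$$E_m(s)=\min\Big\{D_{m-1}(l-1)+(L^{\hat w}_s-\hat w[1,l-1])^+\ :\ 1\le l\le\rho_\sigma-1,\ L^a_s\le a[1,l-1]\Big\},$$
$$D_m(r)=\min\Big\{E_m(s)+(R^{\hat w}_s-\hat w[r+1,n])^+\ :\ s\in Y(T),\ \lambda_\sigma+1\le r,\ R^a_s\le a[r+1,n]\Big\}.$$

In the first formula, the allowed values of $l$ form an interval. It splits into two intervals according to the sign inside the positive part. Hence $E_m(s)$ is obtained from one range minimum in each of the arrays $D_{m-1}(l-1)$ and $D_{m-1}(l-1)-\hat w[1,l-1]$.

The right overflows are nonincreasing along $Y(T)$, because they are nonincreasing in both $\sigma$ and $T+y$. So $D_m(r)$ is likewise obtained from range minima in the arrays $E_m(s)$ and $E_m(s)+R^{\hat w}_s$.

The intervals do not depend on $m$, and are found once in $O(n\log n)$ time. Range minima take constant time after linear preprocessing [3]. Each of the $k$ rounds therefore takes $O(n)$ time, and $M(T)=b[i,j]-D_k(n)$. ∎

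Let $\mathcal T$ be the set of heights of all corners. It has $O(n^2)$ elements and contains $0$. Let $T^\circ=\inf\{T:M(T)>0\}$.

**Lemma 10.** *We have $T^\circ\in\mathcal T$, and for every $C>0$,*
$$G_{ij}(C)=\max\{M(T)/C-T\ :\ T\in\mathcal T,\ T\ge T^\circ\}.$$

*Proof.* If $T'>T\ge T^\circ$, then $M(T')>0$, and so
$$G_{ij}(C)\ge M(T')/C-T'\ge M(T)/C-T'.$$
Letting $T'\to T$ proves one inequality.

For the other, take a scenario $w$ with $w[i,j]>0$ and an optimal plan for it. Let its sinks be $(\sigma_1,y_1^*),\dots,(\sigma_m,y_m^*)$. Let $\Delta_e$ be the smallest cell of $\sigma_e$ containing $(y_e^*,\mathrm{OPT}(w))$. Keeping the parts and the sites fixed, consider the polyhedron
$$\Pi=\{(T,y_1,\dots,y_m):(y_e,T)\in\Delta_e\text{ for all }e\}.$$

By Lemma 5(a), all parts are admissible on $\Pi$, and the function $\mu=b[i,j]-(\text{total loss})$ is affine on $\Pi$. By Lemma 4, $\mu$ is the window weight of a scenario that is evacuated within time $T$. Hence $0\le\mu\le M(T)$. At the point $\pi^*$ given by the optimal plan, $\mu\ge w[i,j]>0$.

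Fix $\theta\ge0$. The function $\theta\mu-T$ is bounded above on $\Pi$, and $\Pi$ contains no full line. The maximum is therefore attained at a vertex $\pi$. Let $T_1$ be its height.

We claim that $T_1\in\mathcal T$. Otherwise $T_1>0$, and none of the points $(y_e,T_1)$ of $\pi$ is a corner. The only horizontal cell boundary is at height $0$. So each of these points lies inside a nonhorizontal segment contained in $\Delta_e$. Moving all of them along their segments, with a common change of $T$, gives a segment of $\Pi$ with $\pi$ in its interior. This contradicts the choice of $\pi$ as a vertex.

Next, $\mu$ is positive on the segment from $\pi^*$ to $\pi$, except possibly at $\pi$ when $\pi\ne\pi^*$. Hence $T_1\ge T^\circ$. We have thus found $T_1\in\mathcal T$ with $T_1\ge T^\circ$ and
$$\theta M(T_1)-T_1\ge\theta\,w[i,j]-\mathrm{OPT}(w).$$
Taking $\theta=1/C$ proves the formula. Taking $\theta=0$ gives $T^\circ\le T_1\le\mathrm{OPT}(w)$. Since $\mathrm{OPT}(w)$ can be arbitrarily close to $T^\circ$ and $\mathcal T$ is finite, $T^\circ\in\mathcal T$. ∎

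**Algorithm** `Window-table`$(i,j)$

1. Construct the overflow tables and the corners for $\hat w$, and sort $\mathcal T$.
2. Evaluate $M$ at every $T\in\mathcal T$. Also evaluate it at the midpoint between $T$ and its successor, or at $T+1$ if $T$ is last.
3. Keep those $T$ for which the second value is positive.
4. For each edge capacity $C$, output the maximum of $M(T)/C-T$ over the values kept.

Since $T^\circ\in\mathcal T$, Step 3 keeps exactly the values $T\ge T^\circ$. Lemmas 5, 9 and 10 now give the following.

**Lemma 11.** *The capacity table of a window can be constructed in $O(n^3(k+\log n))$ time.*

### 5.3 Feasibility test

We call a number $t$ *feasible* if some plan has regret at most $t$.

**Lemma 12.** *Feasibility can be tested with $O(n\log n)$ requests for capacity tables and $O(n^2\log n)$ further time.*

*Proof.* Starting from $l=1$, find the largest $r$ with $\mathrm{reg}(l,r)\le t$, make $P[l,r]$ a part, and continue from $r+1$. The test fails if no such $r$ exists. By Lemma 2(a) and (c), after any number of parts this procedure has covered at least as long a prefix as any plan of regret at most $t$. So $t$ is feasible if and only if at most $k$ parts cover $P$.

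We find each $r$ by doubling followed by binary search. A part with $\ell$ vertices then needs $O(\log n)$ evaluations on subpaths with $O(\ell)$ vertices. Summing the bounds of Lemma 2(b) over the parts proves the lemma. ∎

## 6 Optimization

### 6.1 Arbitrary $k$

We apply parametric search [13], as in [1, 4]. Let $t^*$ be the minimum regret. We simulate the greedy procedure with the strict condition $\mathrm{reg}(l,r)<t^*$, using binary search for each of at most $k$ parts. The condition holds if and only if the number $\mathrm{reg}(l,r)$ is infeasible. The simulation therefore needs $O(k\log n)$ feasibility tests.

One of the tested numbers equals $t^*$. Otherwise the simulation would coincide with the greedy procedure for the condition $\mathrm{reg}(l,r)\le t^*$. It would then cover $P$ with at most $k$ parts, all of regret less than $t^*$, which is impossible. So $t^*$ is the smallest feasible number tested, and one more test produces an optimal plan.

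In total, $O(kn\log^2n)$ tables are requested. We store each table when it is first built, so at most $n^2$ are constructed. By Lemma 11, their construction dominates the running time.

**Theorem 13.** *On a dynamic path network with $n$ vertices and general edge capacities, a minmax regret $k$-sink can be found in $O((k+\log n)\,n^4\min\{n,k\log^2n\})$ time. This is $O(n^4\log^3n)$ for every fixed $k$, and $O(n^6)$ for all $k$.*

### 6.2 One sink

As $\sigma$ moves to the right, L-terms are added and their bottleneck capacities do not increase. Hence, in (8), $y+A_\sigma$ is nondecreasing in the order of sinks. Symmetrically, $B_\sigma-y$ is nonincreasing.

By binary search, we find the first site at whose right end $y+A_\sigma\ge B_\sigma-y$. Such a site exists, since $B_\sigma=-\infty$ at $v_n$. By monotonicity, this site or its predecessor contains an optimal sink. We minimize (8) on each of them in constant time. Lemma 8 is used $O(\log n)$ times in all.

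**Theorem 14.** *On a dynamic path network with $n$ vertices and general edge capacities, a minmax regret 1-sink can be found in $O(n^2\log^2n)$ time.*

## 7 Tree networks

On a tree with one sink, every evacuee follows the unique path to the sink. The sink may again be at a vertex or on an edge, and regret is defined as before.

We use the standard formula for a queue in front of one edge of capacity $c$. Let $U(t)$ be the weight that must use the edge but has not reached its entrance before time $t$. Then the last evacuee enters the edge at time
$$\sup\{t+U(t)/c\ :\ t\ge0,\ U(t)>0\}.\tag{9}$$
Each of these numbers is a lower bound. Equality follows by taking $t$ to be the start of the final period in which the edge is saturated. If there is no such period, let $t$ approach the last arrival.

### 7.1 The construction

We reduce from the NP-complete problem Partition [12]. Its input consists of positive integers $s_1\le\dots\le s_m$ with sum $2B$, where $B$ is an integer. The question is whether some subset has sum $B$. We may assume $m\ge3$, so that $s_1\le 2B/3$.

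Put $c=9B/8$. Our network is a star whose center $o$ has weight $0$. Its leaves are as follows.

| Leaf | Edge length | Edge capacity | Weight |
|---|---|---|---|
| $u_1$ | $1$ | $s_1$ | exactly $2s_1$ |
| $u_i$, $2\le i\le m$ | $1$ | $s_i$ | in $[0,2s_i]$ |
| $f$ | $2$ | $B$ | exactly $7B$ |
| $g$ | $1$ | $c$ | in $[0,14c]$ |

For a scenario $w$, let $w_i$ be the weight of $u_i$, and put
$$W=\sum_i w_i\le4B,\qquad Q=\sum_i(w_i-s_i)^+ .$$

Suppose that the sink is on the edge $(o,g)$ or at $g$. Let $F(w)$ be the time at which the last evacuee from the other leaves enters this edge. The flow from $u_i$ reaches $o$ at rate $s_i$ from time $1$, and ends by time $3$. The flow from $f$ reaches $o$ during $[2,9]$. So $U$ is constant on $[0,1]$ and convex on each of $[1,2]$ and $[2,9]$. By (9),
$$F(w)=\max\Big\{1+\frac{W+7B}{c},\ \ 2+\frac{Q+7B}{c},\ \ 9\Big\}.\tag{10}$$
If all the $u_i$ have their lower weights, then $W\le4B/3$ and $Q\le2B/3$, and hence $F(w)=9$.

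**Lemma 15.** *Let $K=\sup_w\{F(w)-\mathrm{OPT}(w)\}$. If some subset has sum $B$, then $K=37/9$. Otherwise $4\le K\le\max\{4,\ 37/9-1/c\}$.*

*Proof.* $F$ does not depend on $w_g$, and $\mathrm{OPT}$ is nondecreasing in it. We may therefore take $w_g=0$.

Place the sink at $f$. For the edge $(o,f)$, the function $U$ is constant on $[0,1]$ and convex on $[1,3]$. It is positive exactly before time $3$, because of $u_1$. By (9), the evacuation time is $2+\max\{1+W/B,3\}$, which is at most $7$. Any other sink needs time at least $7$ for the evacuees of $f$ alone. Hence
$$\mathrm{OPT}(w)=5+(W-2B)^+/B .$$

We subtract this from the three entries of (10). Since $c>B$, the first difference is at most $1+9B/c-5=4$. The third is at most $4$, with equality at the lower weights. The second is
$$\frac{29}{9}+\frac Qc-\frac{(W-2B)^+}{B}\ \le\ \frac{29}{9}+\frac{Q-(W-2B)^+}{c}.$$

Let $S$ be the sum of those $s_i$ with $w_i>s_i$. Then $Q\le S$ and $Q\le W-S$, and so
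$$Q-(W-2B)^+\le\min\{S,\ 2B-S\}.$$
This is at most $B$, and at most $B-1$ if no subset has sum $B$. As $B/c=8/9$, the upper bounds follow.

Finally, suppose that a subset has sum $B$. Taking its complement if necessary, we may assume that it contains $s_1$. Set $w_i=2s_i$ on the subset and $w_i=0$ elsewhere. Then $W=2B$ and $Q=B$, and the second difference is $37/9$. ∎

### 7.2 The optimal sink

**Lemma 16.** *The unique minmax regret sink lies on the edge $(o,g)$ at distance $(5-K)/2$ from $o$. Its regret is $(5+K)/2$.*

*Proof.* A sink at $g$ needs time $F(w)+1\ge10$, and any other sink needs time at least $w_g/c$. So $\mathrm{OPT}(w)\ge\min\{10,w_g/c\}$, which gives
$$1+w_g/c-\mathrm{OPT}(w)\le5 .$$
Equality holds in the scenario $w^*$ with $w_g=14c$ and all other weights at their lower bounds, where $\mathrm{OPT}(w^*)=10$.

Consider a sink on the edge $(o,g)$ at distance $d$ from $o$. It needs time $F(w)+d$ for the evacuees that come through $o$. If $w_g>0$, it needs time $1-d+w_g/c$ for those of $g$. Its regret is therefore $\max\{K+d,\ 5-d\}$. Since $4\le K\le37/9$, this has its unique minimum at $d=(5-K)/2\in(0,1)$. The minimum value is $(5+K)/2<5$.

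A sink at $g$ has regret $K+1\ge5$. Every remaining sink needs time at least $15$ under $w^*$, and so has regret at least $5$. ∎

By Lemmas 15 and 16, a subset with sum $B$ exists if and only if the optimal sink is at distance $4/9$ from $o$. This holds if and only if the minimum regret is $41/9$.

**Theorem 17.** *On dynamic tree networks with general edge capacities, it is NP-hard to find a minmax regret 1-sink, and it is NP-hard to compute its regret. Both statements hold for stars.*

Computing the regret remains hard when all weights are positive. Replace the zero lower bounds and the weight of $o$ by $\eta=1/(100nB)$, where $n=m+3$. All evacuation times are at least $5$, the diameter is $3$, and all capacities are at least $1$. The added evacuees can therefore be sent behind all the others, with a delay of at most $n\eta$. The minimum regret thus changes by at most $1/(100B)$, while its values in the two cases differ by at least $1/(18B)$.

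## 8 Conclusion and discussion

With general edge capacities, the minmax regret $k$-sink problem is solvable in polynomial time on paths for every $k$, and in $O(n^2\log^2n)$ time for $k=1$. On trees it is NP-hard already for one sink on a star, in contrast to the uniform capacity case [5, 9].

We do not claim that the running times on paths are optimal. In particular, we do not know whether one sink can be located in subquadratic time. Our reduction proves only weak NP-hardness, so it also remains open whether trees admit a pseudo-polynomial time algorithm.
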